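# Short proofs of the capacity theorems for linear network computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appuswamy, Franceschetti, Karamchandani and Zeger proved that linear codes are no better than routing for computing a non-reducible function over a finite field, or a semi-injective function over a finite ring. They also proved that linear codes compute a linear function over a finite field at the min-cut rate, which is optimal. We give short, self-contained proofs of both theorems at full strength. The proofs use only elementary algebra. They need no max-flow min-cut theorem, multicast theorem, determinants or polynomial identities.

## 1. The theorems

We use the model of [1]. A *network* $N$ is a finite acyclic directed multigraph $(V,E)$ with distinct sources $\sigma_1,\dots,\sigma_s$ and a receiver $\rho$ that is not a source. Every node has a path to $\rho$, so $\rho$ has no out-edges. Sources may have in-edges. The *alphabet* $A$ is a finite set with $|A|\ge2$. A *target function* is a function $f$ on $A^s$ that depends on each of its arguments.

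In a $(k,n)$ *code*, source $\sigma_i$ holds a message $X_i\in A^k$. The symbols *available* at a node are those on its in-edges, together with its message if it is a source. Each edge carries a word in $A^n$, which is a fixed function of the symbols available at the node it leaves.

Let $X$ be the $k\times s$ matrix with columns $X_i$, and let $L(X)$ be the list of words entering $\rho$. The code *computes $f$* if $L(X)$ determines the value of $f$ on every row of $X$. It *delivers all messages* if $L$ is injective.

When $A$ is a ring, a code is *linear* if its edge functions are $A$-linear. The decoder may be nonlinear. A *routing* code only copies available symbols. Unused positions are left empty or, equivalently, set to $0$. The capacities $\mathcal C_{\rm cod}(N,f)$, $\mathcal C_{\rm lin}(N,f)$ and $\mathcal C_{\rm rout}(N,f)$ are the suprema of $k/n$ over arbitrary, linear and routing codes that compute $f$.

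The function $f$ is *reducible* if $f(x)=g(xT)$ for some function $g$ and some $s\times\lambda$ matrix $T$ with $\lambda<s$. It is *semi-injective* if it takes some value exactly once. A *cut* is a set of edges that, for some $i$, meets every path from $\sigma_i$ to $\rho$.

The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 4.8]). *Suppose that $A$ is a finite field and $f$ is not reducible, or that $A$ is a finite ring with identity and $f$ is semi-injective. Then, for every network $N$,*
$$\mathcal C_{\rm lin}(N,f)=\mathcal C_{\rm rout}(N,f).$$

We also prove its counterpart for linear functions, the other central result of [1].

**Theorem B** ([1, Theorems 5.6 and 5.7]). *Let $A=\mathbb F_q$ and $f(x)=a_1x_1+\dots+a_sx_s$, with all $a_i\ne0$. If $c$ is the minimum size of a cut in $N$, then*
$$\mathcal C_{\rm lin}(N,f)=\mathcal C_{\rm cod}(N,f)=c\le s\,\mathcal C_{\rm rout}(N,f).$$

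## 2. Previous proofs and what is new

The theorems are known. The contribution is their proofs. No result cited in this section is used in Sections 3 and 4.

### Theorem A

The only earlier proof I know is that of [1]. It has three parts:

1. a characterization of reducibility by translation invariance, proved with double orthogonal complements;
2. an argument at each cut, involving four message matrices, that bounds the rate;
3. the formula of Rasala Lehman and Lehman [3] for the routing capacity, which rests on max-flow min-cut.

Our proof involves no cuts. We keep the translation idea of [1], but apply it once, to the kernel of $L$, and find that the code delivers all messages (Lemma 1). If one quotes the optimality of routing from [3], as [1] does, this one lemma is the whole proof.

We then remove that citation too, by turning the linear code directly into a routing code through basis exchange (Lemma 2). The underlying fact, that linear independence forces disjoint paths, is classical and follows, for instance, from Lindström's determinant formula [10]. Rings are handled by restricting the code to a subgroup that is a vector space. Reductions of this kind from rings to fields were developed by Connelly and Zeger [11].

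### Theorem B

The proof in [1] uses symbolic transfer matrices, three results of Koetter and Médard [4], the Combinatorial Nullstellensatz, and a cut-set bound from [2].

The shortest earlier argument I know reverses the network, applies the linear multicast theorem, and dualizes the resulting code. The duality is due to Koetter, Effros, Ho and Médard [5]. See Rai, Dey and Shenvi [6, Theorem 2] for the argument and [7] for the construction. The difficulty then lies in the multicast theorem, which has three standard proofs:

- Koetter and Médard [4] use max-flow min-cut and nonvanishing determinants.
- Jaggi et al. [9] obtain disjoint paths from Menger's theorem and maintain a basis along each path system.
- Li, Yeung and Cai [8] choose generic vectors and argue by contradiction with an extremal cut.

We borrow the generic choice of vectors from [8] and simplify the rest in two ways. First, we write down the required cut explicitly, and its vectors are independent directly by construction (Lemma 3). This replaces the path systems or the extremal argument. Second, one conservation equation both defines the code and proves it correct, so no duality theorem is needed.

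## 3. Proof of Theorem A

**Lemma 1.** *Under either hypothesis of Theorem A, a linear code that computes $f$ delivers all messages.*

*Proof.* The map $L$ is linear. Suppose that $L(D)=0$ for a matrix $D$ with a nonzero row $d$. Then $L(X+aD)=L(X)$ for all $X$ and all $a\in A$. Since the code computes $f$,
$$f(x+ad)=f(x)\qquad\text{for all }x\in A^s,\ a\in A.$$
Taking $a=1$ shows that $f$ is not semi-injective.

If $A$ is a field, scale $d$ so that $d_i=1$ for some $i$. Then $f(x)=f(x-x_id)$, which is a function of the $s-1$ linear forms $x_j-x_id_j$ with $j\neq i$. So $f$ is reducible. Thus either hypothesis forces $\ker L=0$. ∎

**Lemma 2.** *If a linear $(k,n)$ code over a field delivers all messages, then so does a $(k,n)$ routing code, over any alphabet.*

*Proof.* Call each of the $ks$ message positions and each of the $n|E|$ edge positions a *slot*. A slot $b$ carries a linear form $\varphi_b$ in the $ks$ message symbols. The *parents* of a slot on an edge $u\to v$ are the slots available at $u$. The form of such a slot is a linear combination of the forms of its parents.

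Number the slots with message slots first and parents before children. Call a set of $ks$ slots a *basis* if their forms are linearly independent.

We claim that every basis $B$ is the set of endpoints of $ks$ disjoint parent-to-child paths, one starting at each message slot. Use induction on $b=\max B$.

If $b$ is a message slot, then $B$ consists of all the message slots, and paths of length zero suffice. Otherwise, since $\varphi_b$ lies outside the span of the forms of $B\setminus\{b\}$, so does $\varphi_{b'}$ for some parent $b'$ of $b$. Then $(B\setminus\{b\})\cup\{b'\}$ is a basis with a smaller maximum. Its paths, given by induction, use only slots numbered below $b$. Extend the path ending at $b'$ by one step to $b$. This proves the claim.

Since $L$ is injective, the slots entering $\rho$ contain a basis. Forward each message symbol along its path to this basis. ∎

*Proof of Theorem A.* Routing codes are linear, so $\mathcal C_{\rm rout}\le\mathcal C_{\rm lin}$.

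Conversely, take a linear $(k,n)$ code that computes $f$. By Lemma 1 it delivers all messages. If $A$ is a field, Lemma 2 gives a routing code of the same rate that delivers all messages and therefore computes $f$.

If $A$ is a ring, choose a prime $p$ dividing $|A|$. The additive subgroup $P=\{a\in A:pa=0\}$ is isomorphic to $\mathbb F_p^{\,t}$ for some $t\ge1$. The edge functions are additive, so they map tuples over $P$ to tuples over $P$, and they do so $\mathbb F_p$-linearly. Restricted to messages over $P$, the code is thus a linear $(kt,nt)$ code over $\mathbb F_p$ that still delivers all messages. Lemma 2 again gives a routing code over $A$ of rate $k/n$ that computes $f$. ∎

## 4. Proof of Theorem B

Put $n=|E|$ and $K=\mathbb F_{q^n}$. Write ${\rm In}(u)$ and ${\rm Out}(u)$ for the sets of edges entering and leaving $u$. Given a vector $g_e\in K^c$ for each edge $e$, define
$$W_\rho=K^c,\qquad W_u=\operatorname{span}_K\{g_e:e\in{\rm Out}(u)\}\quad(u\ne\rho).$$

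**Lemma 3.** *The vectors can be chosen so that $g_e\in W_v$ for every edge $e=(u\to v)$, and $W_\sigma=K^c$ for every source $\sigma$.*

*Proof.* Visit the nodes in reverse topological order, labelling the out-edges of each node one at a time. When we reach $e=(u\to v)$, the space $W_v$ is already known. Use the following rule:

> Choose $g_e\in W_v$ outside every subspace that is spanned by a (possibly empty) set of earlier vectors and does not contain $W_v$.

There are fewer than $2^{|E|}\le|K|$ such subspaces, and each contains at most a $1/|K|$ fraction of $W_v$. So the choice is possible.

Suppose that $W_\sigma\ne K^c$ for a source $\sigma$, and let
$$C=\{\text{edges }u\to v:\ W_u\subseteq W_\sigma,\ W_v\not\subseteq W_\sigma\}.$$
The condition $W_u\subseteq W_\sigma$ holds at $u=\sigma$ and fails at $u=\rho$, so $C$ is a cut.

All vectors on $C$ lie in $W_\sigma$. Hence, for $e=(u\to v)\in C$, the span of the earlier vectors on $C$ does not contain $W_v$. By the rule, it does not contain $g_e$. The vectors on $C$ are therefore linearly independent, and
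$$c\le|C|\le\dim W_\sigma<c,$$
a contradiction. ∎

*Proof of Theorem B.* Since $\mathcal C_{\rm lin}\le\mathcal C_{\rm cod}$, it suffices to prove three inequalities.

**(i) $\mathcal C_{\rm lin}\ge c$.** Identify $\mathbb F_q^n$ with $K$ as an $\mathbb F_q$-vector space. In a $(cn,n)$ code, each message $X_i$ then lies in $K^c$, and each edge $e$ carries one scalar $z_e\in K$.

Take the vectors of Lemma 3. Put $m_u=a_iX_i$ if $u=\sigma_i$, and $m_u=0$ if $u$ is not a source. Each node $u\ne\rho$ sends scalars satisfying
$$\sum_{e\in{\rm Out}(u)}z_eg_e\;=\;m_u+\sum_{e\in{\rm In}(u)}z_eg_e. \tag{1}$$
It can do so linearly. By Lemma 3 the right side lies in $W_u$. The node expands it in a fixed basis of $W_u$ chosen among its outgoing vectors, sends the coefficients on the corresponding edges, and sends $0$ on its other out-edges.

Add (1) over all $u\neq\rho$. Every edge not entering $\rho$ appears once on each side and cancels, leaving
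$$\sum_{e\in{\rm In}(\rho)}z_eg_e=\sum_{i=1}^s a_iX_i.$$
The receiver knows the left side, so this linear $(cn,n)$ code computes $f$.

**(ii) $\mathcal C_{\rm cod}\le c$.** This is the usual counting argument. Take any $(k,\ell)$ code computing $f$, and a cut $C$ of size $c$ separating some $\sigma_i$ from $\rho$. Set all messages other than $X_i$ to $0$.

Let $R$ be the set of nodes that can reach $\rho$ while avoiding $C$. Then $\rho\in R$ and $\sigma_i\notin R$, and every edge into a node of $R$ lies in $C$ or starts in $R$. By induction in topological order, the words on $C$ determine all symbols available at nodes of $R$. They therefore determine the output $a_iX_i$, and hence $X_i$. So $q^k\le q^{\ell c}$, that is, $k/\ell\le c$.

**(iii) $\mathcal C_{\rm rout}\ge c/s$.** In the code of (i), set all messages other than $X_i$ to $0$. The result is a linear $(c,1)$ code over $K$ with $\sigma_i$ as its only source, and it delivers $X_i$. Lemma 2 gives a $(c,1)$ routing code over $\mathbb F_q$ for this source. Run these $s$ routing codes side by side, using position $i$ of each edge for $\sigma_i$. This is a $(c,s)$ routing code that delivers all messages and therefore computes $f$. ∎

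*Remark.* The block length $n=|E|$ was chosen for simplicity, since Theorem B places no restriction on it. The construction of [9] gives shorter blocks and a polynomial-time algorithm, neither of which is claimed here.
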